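\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Ex}{\mathbf{Exact}}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Leb}{\lambda}
\newcommand{\eps}{\varepsilon}

\title[Hausdorff measure of products of $\psi$-badly approximable sets]{Hausdorff measure of Cartesian products of $\psi$-badly approximable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

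\begin{document}

\begin{abstract}
We determine the Hausdorff $f$-measure of the product $\prod_{i=1}^N\Bad_{m_i,n_i}(\psi_i)$ of sets of $\psi_i$-badly approximable $m_i\times n_i$ matrices, for all non-increasing functions $\psi_i$ and all dimension functions $f$. The measure is zero or infinite, according to an explicit series criterion. We prove the corresponding law for products of sets of exact approximation order when $\psi_i(q)=o(q^{-n_i/m_i})$. The series are those of Jarn\'ik, damped by the exponential of the partial Khintchine sums of all the factors. This refines the dimension formula of Hussain, Schleischitz and Ward for vectors and power functions.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Erd\H{o}s \cite{Erdos} showed that each real number is a sum of two Liouville numbers. A product of two Diophantine sets of Hausdorff dimension zero can therefore have dimension one. Schleischitz \cite{SchSum} studied this phenomenon for prescribed irrationality exponents. For products of sets of well approximable points, Wang and Wu \cite{WW} found the dimension, and He \cite{He} obtained statements on Hausdorff measure. We are concerned with the smaller sets in which better approximations are forbidden.

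An \emph{approximating function} is a non-increasing function $\psi:\N\to(0,\infty)$. With $\|\cdot\|$ the sup norm, put
\[
\W_{m,n}(\psi)=\bigl\{A\in[0,1]^{m\times n}:\|Aq-p\|<\psi(\|q\|)\text{ for infinitely many }(p,q)\in\Z^m\times(\Z^n\setminus\{0\})\bigr\},
\]
\[
\Bad_{m,n}(\psi)=\W_{m,n}(\psi)\setminus\bigcap_{c>0}\W_{m,n}(c\psi),\qquad
\Ex_{m,n}(\psi)=\W_{m,n}(\psi)\setminus\bigcup_{0<c<1}\W_{m,n}(c\psi).
\]
If $q^n\psi(q)^m$ is unbounded, then Dirichlet's theorem and monotonicity show that every $\W_{m,n}(c\psi)$ is the whole cube, so $\Bad_{m,n}(\psi)$ is empty. Nothing is lost by excluding this case.

Write $\Bad_k(\tau)=\Bad_{k,1}(q\mapsto q^{-\tau})$. Building on \cite{KLWZ,WW}, Hussain, Schleischitz and Ward \cite[Theorem 1.1]{HSW} proved that
\begin{equation}\label{eq:HSW}
\dimH\prod_{i=1}^N\Bad_{d_i}(\tau_i)=d-\max_{1\le i\le N}\Bigl\{d_i-\frac{d_i+1}{\tau_i+1}\Bigr\}
\qquad\Bigl(\tau_i\ge \frac1{d_i},\quad d=\sum_i d_i\Bigr).
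\end{equation}
Guo, Hussain, Li and Schleischitz \cite{GHLS} had found the dimension of products of the sets $\Ex_{1,1}(\psi_i)$ under a convergence condition. For a single factor, dimension results are given in \cite{Bugeaud,BM,KLWZ,BdS,SchBad,HLW}. For the Hausdorff measure of $\Ex_{1,1}(\psi)$ see \cite{TTWW} and the work of Tan, Tian and Zhou discussed there.

We determine every Hausdorff measure of these products. A \emph{dimension function} is a continuous non-decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(r)\to0$ as $r\to0$. Fix $N\ge1$, integers $m_i,n_i\ge1$ and approximating functions $\psi_i$ for $1\le i\le N$. Let $d=\sum_i m_in_i$ and
\[
\kappa_{m,n}=\frac{n\,2^{m+n-1}}{\zeta(m+n)},\qquad
\Phi(\rho)=\sum_{j=1}^N\kappa_{m_j,n_j}\sum_{1\le q\le\rho^{-m_j/(m_j+n_j)}}q^{n_j-1}\psi_j(q)^{m_j}.
\]
For $\alpha\ge0$ define
\[
h_{i,\alpha}(r)=\inf_{0<\rho\le1}\frac{f(\rho)}{\rho^{d}}\,e^{-\alpha\Phi(\rho)}\max\{r,\rho\}^{m_i},\qquad
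S_i(\alpha)=\sum_{q=1}^\infty q^{m_i+n_i-1}\,h_{i,\alpha}\Bigl(\frac{\psi_i(q)}q\Bigr).
\]
Each $S_i(\alpha)$ is non-increasing in $\alpha$. With $\inf\varnothing=\infty$, set
\[
\alpha^*=\inf\{\alpha>0: S_i(\alpha)<\infty\text{ for some }i\}.
\]

\begin{theorem}\label{thm:main}
Let $f$ be any dimension function.
\begin{enumerate}[label=\textup{\roman*)},leftmargin=2.3em]
\item If $q^{n_i}\psi_i(q)^{m_i}$ is bounded for each $i$, then
\[
\Hm^f\Bigl(\prod_{i=1}^N\Bad_{m_i,n_i}(\psi_i)\Bigr)=
\begin{cases}0&\text{if }\alpha^*=0,\\ \infty&\text{if }\alpha^*>0.\end{cases}
\]
\item If $q^{n_i}\psi_i(q)^{m_i}\to0$ for each $i$, then
\[
\Hm^f\Bigl(\prod_{i=1}^N\Ex_{m_i,n_i}(\psi_i)\Bigr)=
\begin{cases}0&\text{if }\alpha^*<1,\\ \infty&\text{if }\alpha^*\ge1.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The infimum over $\rho$ removes the need for regularity conditions on $f$. If $r^{-d}f(r)$ is non-increasing and $r^{m_i-d}f(r)$ is non-decreasing, then $h_{i,0}(r)=r^{m_i-d}f(r)$ for $r\le1$, and $S_i(0)$ is the usual Jarn\'ik series. For $N=1$, the function $\Phi$, with the constant $\kappa_{m,n}$, appears in Simmons' theorem \cite{Simmons} on the Hausdorff measure of the \emph{complement} of $\W_{m,n}(\psi)$.
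\end{remark}

\begin{remark}
Boundedness is not enough in ii). For $\psi(q)=1/q$ the set $\Ex_{1,1}(\psi)$ is empty by Hurwitz's theorem, although $\alpha^*\ge1$ for $f(r)=r^{1/3}$. Our monotonicity assumption is the one in the Khintchine--Groshev theorem and in \cite{HLW}. The dimension results of \cite{BdS,GHLS} ask only that $\psi(q)/q$ be non-increasing, and we do not treat that wider class.
\end{remark}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=\textup{\roman*)},leftmargin=2.3em]
\item Suppose that $\sum_q q^{n_i-1}\psi_i(q)^{m_i}<\infty$ for each $i$. Then $\prod_i\Ex_{m_i,n_i}(\psi_i)$, $\prod_i\Bad_{m_i,n_i}(\psi_i)$ and $\prod_i\W_{m_i,n_i}(\psi_i)$ have the same $\Hm^f$-measure. It is infinite if all the series $S_i(0)$ diverge, and zero otherwise.
\item In either part of Theorem~\ref{thm:main}, the product has Hausdorff dimension
\[
\Sigma=d-\max_{1\le i\le N}\Bigl\{m_i-\frac{m_i+n_i}{\tau_i+1}\Bigr\},\qquad\text{where }\tau_i=\liminf_{q\to\infty}\frac{-\log\psi_i(q)}{\log q}.
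\]
\item The set in \eqref{eq:HSW} has infinite $\Hm^\Sigma$-measure if $\tau_i>1/d_i$ for all $i$, and zero $\Hm^\Sigma$-measure otherwise.
\end{enumerate}
\end{corollary}

\begin{remark}
A divergent Khintchine sum in one factor changes the criterion in the others. Let $N=2$ and $m_i=n_i=1$. For $\tau>1$, $b>0$ and $\beta\in\R$ take
\[
\psi_1(q)=q^{-\tau},\qquad\psi_2(q)=\frac{b}{q\log(q+1)},\qquad f(r)=r^{1+\frac2{1+\tau}}\Bigl(\log\frac1r\Bigr)^{\beta}\quad(r\text{ small}).
\]
Then $\Phi(\rho)=12b\pi^{-2}\log\log(1/\rho)+O(1)$ as $\rho\to0$. The series $S_2(\alpha)$ always diverges, and $S_1(\alpha)$ behaves like $\sum q^{-1}(\log q)^{\beta-12\alpha b/\pi^2}$. So the product of the badly approximable sets has infinite $\Hm^f$-measure precisely when $\beta>-1$. For the exact sets the condition is $\beta\ge 12b/\pi^2-1$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
i) Here $\Phi$ is bounded, and $q^{n_i}\psi_i(q)^{m_i}\to0$ by monotonicity. If all $S_i(0)$ diverge, then $\alpha^*=\infty$ and the smallest of the three sets has infinite measure. Suppose that $S_i(0)<\infty$. For fixed $q\in\Z^{n_i}\setminus\{0\}$ put $r=\psi_i(\|q\|)/\|q\|$. The points of $[0,1]^d$ with $\|A_iq-p\|<\psi_i(\|q\|)$ for some $p$ are covered by $O(\rho^{-d}\|q\|^{m_i}\max\{r,\rho\}^{m_i})$ cubes of side $\rho$. Optimising in $\rho$ and summing over $q$ shows that the largest set is null.

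ii) Write $S_i(\alpha;s)$ for the series with $f(r)=r^s$. For $r\le1$ we have $h_{i,0}(r)=r^{\max\{s-d+m_i,0\}}$ if $s\le d$, and $h_{i,0}=0$ if $s>d$. By condensation, all $S_i(0;s)$ diverge when $s<\Sigma$, and one converges when $s>\Sigma$. Now $\Phi(\rho)$ is $O(\log(1/\rho))$ in the first part of the theorem and $o(\log(1/\rho))$ in the second. Given $\delta>0$, it follows that $S_i(0;s+\delta)\ll S_i(\alpha;s)\le S_i(0;s)$, for small $\alpha$ in the first case and for all $\alpha$ in the second. The theorem now gives the dimension.

iii) If all $\tau_i>1/d_i$, then $S_i(0;\Sigma)\ge\sum 1/q$ for each $i$, and i) applies. Otherwise $\Phi(\rho)\ge c\log(1/\rho)$ for some $c>0$. Then $S_i(\alpha;\Sigma)\le S_i(0;\Sigma+c\alpha)$, and so $\alpha^*=0$.
\end{proof}

The proof of Theorem~\ref{thm:main} uses none of the results quoted above. It has four parts.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.3em]
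\item \emph{Upper bound:} Inclusion in $\prod_i\W_{m_i,n_i}(\psi_i)$ is no longer sufficient. We show that forbidding $\psi_j$-approximations in every coordinate leaves at most about a proportion $e^{-\Phi(\rho)}$ of the cubes of side $\rho$. This stays true among cubes that carry an approximation of a given height.
\item \emph{Passive coordinate:} We spread mass away from the forbidden approximations, at a cost that matches (1) to first order in the exponent.
\item \emph{Active coordinate:} We move mass into shells $c\psi(\|q\|)\le\|Aq-p\|<\psi(\|q\|)$. As in the mass transference principle \cite{BV}, many heights are used at once. The terms of the divergent series serve as weights.
\item \emph{Switching:} The coordinates become active in turn. This scheme is that of \cite{WW,GHLS,HSW}.
\end{enumerate}

\noindent\textbf{Notation:} Lebesgue measure is denoted by $\Leb$, and $\Leb_I$ is its normalised restriction to $I$. The norm of a matrix is the largest absolute value of an entry. Unless stated otherwise, constants implied by $\ll$, $\asymp$ and $O(\cdot)$ depend only on the sizes of the matrices and on any subscripts.

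\section{Preliminaries}

\subsection{Cubes and lattices}
We first work in one coordinate. Fix $m,n$, and put $k=m+n$ and $\kappa=\kappa_{m,n}$. Approximating functions are extended by $\psi(x)=\psi(\lceil x\rceil)$. In the one-coordinate lemmas, $\psi$ and $\phi$ may be any non-increasing functions $(0,\infty)\to[0,\infty)$. For integers $0\le t\le s$ let
\[
Q_t=2^{tm/k},\qquad V_\psi(P,Q)=\kappa\int_P^Qx^{n-1}\psi(x)^m\,dx,\qquad F_\psi(t,s)=V_\psi(Q_t,Q_s),\qquad F_\psi(s)=F_\psi(0,s).
\]
Thus $2^{-t}=Q_t^{-1-n/m}$. Call $\psi$ \emph{$\eps$-small beyond $P$} if $x^n\psi(x)^m\le\eps$ for all $x\ge P$. We have
\begin{align}
F_\psi(t,s)&\ll\eps(s-t)&&\text{if $\psi$ is $\eps$-small beyond $Q_t$},\label{eq:slow}\\
|V_\psi(P,Q)^{1/m}-V_\phi(P,Q)^{1/m}|&\ll bQ^{n/m}&&\text{if $|\psi-\phi|\le b$},\label{eq:mink}
\end{align}
the latter by the triangle inequality in $L^m$. If $h\ge0$ is non-decreasing, $\psi>0$ and $M\ge1$, then Cauchy condensation gives
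\begin{equation}\label{eq:cond}
\sum_q q^{k-1}h\Bigl(\frac{\psi(q)}q\Bigr)=\infty\iff\sum_uQ_u^k\,h\Bigl(\frac{\psi(MQ_u)}{MQ_u}\Bigr)=\infty.
\end{equation}

Let $\Pcal$ be the set of primitive vectors $v=(p,q)\in\Z^m\times\Z^n$ with $q\ne0$, taken up to sign. The letters $v,v'$ always denote elements of $\Pcal$. The \emph{height} of $v$ is $|v|=\|q\|$. Put
\[
\Delta(v,b)=\{A\in[0,1]^{m\times n}:\|Aq-p\|<b\},\qquad\Delta_\psi(v)=\Delta(v,\psi(|v|)).
\]
A set \emph{avoids $\psi$ on} an interval if it misses $\Delta_\psi(v)$ whenever $|v|$ lies in that interval. Call $A$ \emph{resonant} if $Aq=p$ for some $(p,q)\in\Pcal$. For an approximating function $\psi$, all resonant matrices lie in $\W_{m,n}(\psi)$. By monotonicity, a non-resonant matrix lies in $\W_{m,n}(\psi)$ if and only if it lies in infinitely many $\Delta_\psi(v)$.

A \emph{cube of level $t$} is a closed dyadic cube $I=A_I+2^{-t}[0,1]^{m\times n}\subset[0,1]^{m\times n}$. For such a cube,
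\begin{gather}
\|Aq-A'q\|\le n2^{-t}\|q\|\qquad(A,A'\in I),\label{eq:var}\\
\Leb_I(\Delta(v,b))\le(2^{t+1}b/|v|)^m.\label{eq:slab}
\end{gather}
Following Dani \cite{Dani}, consider the unimodular lattices
\[
\Lambda_t(A)=\bigl\{\bigl(Q_t^{n/m}(p-Aq),\,Q_t^{-1}q\bigr):(p,q)\in\Z^k\bigr\},\qquad\Lambda_I=\Lambda_t(A_I).
\]
If $(x,y)\in\Lambda_I$ corresponds to $v=(p,q)$, and $A=A_I+2^{-t}Y\in I$, then
\begin{equation}\label{eq:coord}
Q_t^{n/m}(p-Aq)=x-Yy,\qquad|v|=Q_t\|y\|.
\end{equation}
Let $1/H(I)$ be the norm of a shortest non-zero vector of $\Lambda_I$. By Minkowski's theorems, $H(I)\ge1$ and $\Lambda_I$ has a basis of vectors of norm $O(H(I)^{k-1})$. Comparing volumes, we get
\begin{equation}\label{eq:count}
\#\{w\in\Lambda_I:0<\|w\|\le U\}\ll\min\bigl\{U^k+H(I)^{k^2},\ (H(I)U)^k\bigr\}.
\end{equation}
By \eqref{eq:coord}, the first minimum of $\Lambda_t(A)$ is within a factor $n+1$ of $1/H(I)$ for all $A\in I$. In particular, if $H(I)>R\ge n+1$, then
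\begin{equation}\label{eq:high}
I\subset\bigcup_{|v|\le\eta Q_t}\Delta(v,\eta Q_t^{-n/m}),\qquad\eta=\frac{n+1}R.
\end{equation}

\subsection{The one-coordinate estimates}
The first lemma is an elementary case of quantitative non-divergence (cf.\ \cite{KM}).

\begin{lemma}\label{lem:return}
There is $C_0=C_0(m,n)\ge1$ with the following property. If $I$ has level $t$, $s-t\ge C_0\log(2H(I))$ and $R\ge1$, then the level $s$ cubes $J\subset I$ with $H(J)>R$ have total $\Leb_I$-measure at most $C_0/R$.
\end{lemma}

\begin{proof}
Put $H=H(I)$, $T=Q_s/Q_t$ and $\eta=(n+1)/R$. We may assume that $\eta\le1$. For $C_0$ large we have $T^{n/m}\ge2H$ and $T^n\ge H^{k^2+m}$. Apply \eqref{eq:high} at level $s$. Suppose that $|v|\le\eta Q_s$ and that $\Delta(v,\eta Q_s^{-n/m})$ meets $I$. The corresponding vector $w=(x,y)\in\Lambda_I$ satisfies
\[
\|x\|\le n\|y\|+T^{-n/m}\le n\|y\|+\|w\|/2,
\]
so $1/H\le\|w\|\le2n\|y\|\le2nT$. Group these vectors by $U\le\|w\|<2U$, where $U=2^j/H$. By \eqref{eq:slab} and \eqref{eq:count}, the measure in question is
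\[
\ll\sum_U(U^k+H^{k^2})\,\eta^mT^{-n}U^{-m}\ll\eta^m(1+H^{k^2+m}T^{-n})\ll 1/R.\qedhere
\]
\end{proof}

For the unit cube the next estimate is classical (cf.\ \cite{Sprindzuk}). We need it uniformly for cubes with $H(I)$ bounded.

\begin{lemma}\label{lem:overlap}
For each $R\ge1$ there is $a_R\in(0,1/2]$ with the following property. If $I$ has level $t$, $H(I)\le R$, $0<b,b'\le a_RQ_t^{-n/m}$ and $P,P'>0$, then
\[
\sum_{|v|\le P}\Leb_I(\Delta(v,b))\ll_RP^nb^m,\qquad
\sum_{\substack{|v|\le P,\ |v'|\le P'\\ v\ne v'}}\Leb_I\bigl(\Delta(v,b)\cap\Delta(v',b')\bigr)\ll_RP^nb^m\,(P')^n(b')^m.
\]
\end{lemma}

\begin{proof}
First let $I$ be the unit cube. There are $O(P^n)$ non-zero $q$ with $\|q\|\le P$. For each of them $Aq$ is uniformly distributed modulo $\Z^m$, which gives the first bound. For the second it suffices to show that each pair $q,q'$ contributes $O((bb')^m)$.

If $q,q'$ are linearly independent, this holds because $(Aq,Aq')$ is uniformly distributed modulo $\Z^{2m}$. Otherwise $q=lq_0$ and $q'=l'q_0$ with $l,l'$ coprime and $q_0\in\Z^n$. The vector $\xi=Aq_0$ is uniformly distributed modulo $\Z^m$, and the conditions read $\|l\xi-p\|<b$ and $\|l'\xi-p'\|<b'$. The integer vector $j=lp'-l'p$ is non-zero because $v\ne v'$, and $\|j\|<2\max\{|l'|b,|l|b'\}$. It determines $(p,p')$ up to the change caused by an integer translation of $\xi$. The contribution is therefore at most
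\[
\bigl(6\max\{|l'|b,|l|b'\}\bigr)^m\bigl(2\min\{b/|l|,b'/|l'|\}\bigr)^m=(12bb')^m.
\]
By periodicity the same bounds hold on $[-1,1]^{m\times n}$.

For general $I$, write $\Lambda_I=g\Z^k$ with $\|g\|,\|g^{-1}\|\ll_R1$. Put $a=Q_t^{n/m}b$ and $T=P/Q_t$, so that $T^na^m=P^nb^m$. Let $\Pi_Y=\{(Yy,y):y\in\R^n\}$. Choosing a maximal minor shows that, after a permutation of the coordinates, $g^{-1}\Pi_Y=\Pi_{\tilde A}$ with $\tilde A\in[-1,1]^{m\times n}$. Split $[0,1]^{m\times n}$ into finitely many Borel sets on which the permutation is fixed. On each of them $\|Y_1-Y_2\|\ll_R\|\tilde A_1-\tilde A_2\|$, because for $\|y\|=1$ the point $(Y_1y,y)$ is within $O_R(\|\tilde A_1-\tilde A_2\|)$ of $\Pi_{Y_2}$. So the image of Lebesgue measure under $Y\mapsto\tilde A$ has density $O_R(1)$.

Suppose now that $(x,y)\in\Lambda_I$ is primitive, $\|y\|\le T$ and $\|x-Yy\|<a$. In the permuted coordinates, $g^{-1}(x,y)$ is a primitive integer vector $(\tilde p,\tilde q)$. It lies within $O_R(a)$ of a point of $\Pi_{\tilde A}$ of norm $O_R(T)$. For $a_R$ small this gives $\|\tilde A\tilde q-\tilde p\|\ll_Ra$ and $0<\|\tilde q\|\ll_RT$. In view of \eqref{eq:coord}, both bounds follow from the first case.
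\end{proof}

Dyadic decomposition gives the following variant, which we also refer to as Lemma~\ref{lem:overlap}. If $\psi(P)\le a_RQ_t^{-n/m}$, the family $\Delta(v,b)$, $|v|\le P$, may be replaced by the family $\Delta_\psi(v)$, $P<|v|\le Q$. The factor $P^nb^m$ then becomes $P^n\psi(P)^m+V_\psi(P,Q)$. The same applies to $v'$.

\begin{lemma}\label{lem:mean}
For $R\ge1$ and $0<\gamma<1$ there is $M=M(R,\gamma)\ge1$ such that the following hold for every cube $I$ of level $t$ with $H(I)\le R$.
\begin{enumerate}[label=\textup{\roman*)},leftmargin=2.3em]
\item If $MQ_t\le P\le Q$ and $P^n\psi(P)^m\le1$, then
\[
\Bigl|\sum_{P<|v|\le Q}\Leb_I(\Delta_\psi(v))-V_\psi(P,Q)\Bigr|\le\gamma\bigl(V_\psi(P,Q)+P^n\psi(P)^m\bigr).
\]
\item There is $v=(p,q)$ with $Q_t\le|v|\le MQ_t$ such that the image of $\Leb_I$ under $A\mapsto Q_t^{n/m}(p-Aq)$ has density $\gg_{R,\gamma}1$ on $[-1,1]^m$.
\end{enumerate}
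\end{lemma}

\begin{proof}
For $y\ne0$ let $\omega(\cdot,y)$ be the density of $Yy$, where $Y$ is uniform in $[0,1]^{m\times n}$. It is a product of $m$ convolutions of uniform densities on intervals. So $\omega(x,y)$ is even, homogeneous of degree $-m$, and continuous off finitely many hyperplanes. It is at most $\|y\|^{-m}$, and it vanishes for $\|x\|>n\|y\|$. Let $\omega^+(x,y)$ and $\omega^-(x,y)$ be the supremum and infimum of $\omega(x-z,y)$ over $\|z\|\le1$. Let $\mathcal N^\pm(T)$ be the sum of $\omega^\pm$ over the primitive vectors $(x,y)\in\Lambda_I$, up to sign, with $1\le\|y\|\le T$. We claim that
\begin{equation}\label{eq:asym}
\mathcal N^\pm(T)=(1+o(1))\frac{(2T)^n}{2\zeta(k)}\qquad(T\to\infty),
\end{equation}
uniformly for $H(I)\le R$.

For a fixed box $E$, M\"obius inversion shows that $TE$ contains $T^k\Leb(E)/\zeta(k)+O_{R,E}(T^{k-1}\log T)$ primitive vectors of $\Lambda_I$. Fix $\eta\in(0,1)$. On the region $\eta\le\|y\|\le1$ the function $\omega$ is Riemann integrable, with integral $2^n(1-\eta^n)$. Rescale by $T^{-1}$ and compare with upper and lower Riemann sums. The terms with $\|y\|\ge\eta T$ then contribute $(1-\eta^n+o(1))(2T)^n/(2\zeta(k))$. The other terms contribute $O_R((\eta T)^n)$ by \eqref{eq:count}. Letting $\eta\to0$ proves \eqref{eq:asym}.

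In i) we have $a_v:=Q_t^{n/m}\psi(|v|)\le1$. Hence, by \eqref{eq:coord},
\[
(2a_v)^m\omega^-(x,y)\le\Leb_I(\Delta_\psi(v))\le(2a_v)^m\omega^+(x,y).
\]
Since $\psi$ is non-increasing, partial summation with \eqref{eq:asym} gives i) for large $M$. Also $\mathcal N^-(M)\ge1$ for large $M$, and this sum has $O_{R,M}(1)$ non-zero terms. Its largest term gives ii).
\end{proof}

\subsection{The upper bound}
Let $X=X(\phi,P_0)$ be the set of matrices that avoid $\phi$ on $(P_0,\infty)$. Write $[Z]_s$ for the union of the level $s$ cubes that meet a set $Z$. In the next lemma a small power of $H$ serves as a Margulis function (cf.\ \cite{EMM}).

\begin{lemma}\label{lem:survive}
For each $\theta\in(0,1)$ there is $\eps>0$ with the following property. If $\phi$ is $\eps$-small beyond $P_0$, $I$ has level $t$ and $Q_t\ge P_0$, then
\[
\Leb_I([X]_s)\le2H(I)^{1-\theta}e^{-\theta F_\phi(t,s)}\qquad(s\ge t).
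\]
\end{lemma}

\begin{proof}
Take $\gamma>0$ small in terms of $\theta$, and put $R=C_0/\gamma$. Then choose, in this order, a small $\delta\in(0,1/4)$, a large integer $L$ and a small $\eps$. Put $\eta=\gamma\delta\le1-\theta$. We prove the bound with $H(I)^\eta$ in place of $H(I)^{1-\theta}$, by induction on $s-t$.

Let $t_1=t+\lceil C_0\log(2H(I))\rceil$ and $t_2=t_1+L$. Let $t_3$ be the first level with $F_\phi(t_2,t_3)\ge\delta$, or $\infty$ if there is none. Let $t_4=t_3+L$. By \eqref{eq:slow},
\begin{equation}\label{eq:stage}
F_\phi(t,s)\le(1+\gamma)\delta+\eta\log H(I)\qquad(t\le s\le t_4).
\end{equation}
So the bound is trivial for $s\le t_4$, and we assume that $s>t_4$.

Put $b=n2^{-L}Q_{t_3}^{-n/m}$ and $\phi'=\max\{\phi-b,0\}$. Let $U$ be the union of the sets $\Delta_{\phi'}(v)$ with $Q_{t_2}<|v|\le Q_{t_3}$. By \eqref{eq:var}, a level $t_4$ cube that meets $U$ misses $X$. By \eqref{eq:slow} and \eqref{eq:mink}, we have $(1-\gamma)\delta\le F_{\phi'}(t_2,t_3)\le2\delta$.

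Let $I_1\subset I$ have level $t_1$ and $H(I_1)\le R$. Bonferroni's inequality and Lemmas~\ref{lem:overlap} and~\ref{lem:mean} give
\[
\Leb_{I_1}(U)\ge(1-3\gamma)\delta-O_R(\delta^2)\ge(1-4\gamma)\delta.
\]
By Lemma~\ref{lem:return}, such cubes fill a proportion at least $1-\gamma$ of $I$. Hence $\Leb_I([X]_{t_4})\le1-(1-5\gamma)\delta$. With $J$ running over the level $t_4$ cubes in $I$, the same lemma gives
\[
\sum_J\Leb_I(J)\bigl(H(J)^\eta-1\bigr)\le\int_1^\infty\eta z^{\eta-1}\frac{C_0}z\,dz\le2C_0\gamma\delta.
\]
Adding these two estimates, and using the choice of $\gamma$ and \eqref{eq:stage}, we obtain
\[
\sum_{J\cap X\ne\varnothing}\Leb_I(J)H(J)^\eta\le1-(1-5\gamma-2C_0\gamma)\delta\le e^{-\theta(1+\gamma)\delta}\le H(I)^\eta e^{-\theta F_\phi(t,t_4)}.
\]
Applying the induction hypothesis to each $J$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
For each $\theta\in(0,1)$ there is $\eps>0$ with the following property. Let $\phi$ be $\eps$-small beyond $P_0$. For $Q_u\ge P_0$ and positive $b\ge\phi(Q_u)$, put
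\[
Z=X\cap\bigcup_{Q_u<|v|\le Q_{u+1}}\Delta(v,b).
\]
Then for all $s\ge0$, with constants independent of $u$, $b$ and $s$,
\[
\Leb([X]_s)\ll e^{-\theta F_\phi(s)},\qquad
\Leb([Z]_s)\ll e^{-\theta F_\phi(s)}\,Q_u^k\max\{b/Q_u,2^{-s}\}^m.
\]
\end{lemma}

\begin{proof}
Write $F=F_\phi$ and $\gamma=(1-\theta)/3$. We use Lemma~\ref{lem:survive} with $1-\gamma$ in place of $\theta$. Summing over the cubes of one fixed level gives
\begin{equation}\label{eq:global}
\Leb([X]_s)\ll e^{-(1-\gamma)F(s)}\qquad(s\ge0),
\end{equation}
which proves the first bound. Put
\[
b_1=(n+1)(b+nQ_{u+1}2^{-s}),\qquad\beta=Q_u^nb_1^m,\qquad U=\bigcup_{Q_u<|v|\le Q_{u+1}}\Delta(v,b_1).
\]
Then $[Z]_s\subset U$, and we must show that $\Leb([Z]_s)\ll\beta e^{-\theta F(s)}$. By \eqref{eq:global} we may assume that $\beta\le a_1^m$, where $a_1$ comes from Lemma~\ref{lem:overlap}. Then $s>u$, and that lemma gives $\Leb(U)\ll\beta$. So we may also assume that $R:=e^{F(s)}$ is so large that $\eta:=(n+1)/R\le a_1$.

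Let $t$ be the last level with $Q_t\le Q_u/R^k$, or $0$ if there is none. Let $u'>u$ be the first level with $Q_{u'}^{-n/m}\le b_1/(n+1)$. By \eqref{eq:var}, each level $u'$ cube that meets $Z$ lies in $U$. Since $u-t=O_{m,n}(\log R)$, \eqref{eq:slow} gives $F(t,u)\le\gamma F(s)+O(1)$ for small $\eps$. Since $\phi\le b_1$ on $[Q_u,\infty)$, we have $F(u,u')\ll Q_{u'}^nb_1^m\ll1$. Thus
\begin{equation}\label{eq:gap}
F(t,u')\le\gamma F(s)+O(1).
\end{equation}

Call a cube \emph{good} if $H\le R$. For $l\in\{t,u'\}$, we claim that the part of $U$ in level $l$ cubes that are not good has measure $O(\beta/R)$. By \eqref{eq:high}, it is covered by the sets
\[
\Delta(v,b_1)\cap\Delta(v',\eta Q_l^{-n/m}),\qquad Q_u<|v|\le Q_{u+1},\quad|v'|\le\eta Q_l.
\]
By Lemma~\ref{lem:overlap}, the pairs $v\ne v'$ contribute $O(\beta\eta^k)$. Pairs with $v=v'$ occur only for $l=u'$, and contribute $O(Q_u^n\eta^mQ_{u'}^{-n})=O(\beta\eta^m)$. This proves the claim. As $1/R=e^{-F(s)}$, these parts of $U$ can be discarded.

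Next, $\Leb_I(U)\ll\beta$ for each good cube $I$ of level $t$. We know this for $t=0$. Otherwise $T=Q_u/Q_t\ge R^k$. By \eqref{eq:coord} and \eqref{eq:count}, only $O(T^k)$ of the sets forming $U$ meet $I$. By \eqref{eq:slab}, each has $\Leb_I$-measure $O(\beta T^{-k})$.

By \eqref{eq:global}, the part of $U$ in good level $t$ cubes meeting $X$ therefore has measure $O(\beta e^{-(1-\gamma)F(t)})$. If $s\le u'$, this and \eqref{eq:gap} finish the proof. If $s>u'$, apply Lemma~\ref{lem:survive} to each good level $u'$ cube in that part of $U$. What remains of $[Z]_s$ has measure
\[
\ll\beta e^{-(1-\gamma)F(t)}\,R^\gamma e^{-(1-\gamma)F(u',s)}\ll\beta e^{-(1-3\gamma)F(s)},
\]
again by \eqref{eq:gap}.
\end{proof}

We return to $N$ coordinates. The levels are common to all of them, while $Q_t$, $H$ and $F_\psi$ are formed with the pair $(m_j,n_j)$ of the coordinate in question. From now on let
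\[
F(s)=\sum_{j=1}^NF_{\psi_j}(s).
\]
As $q^{n_j}\psi_j(q)^{m_j}$ is bounded, so are $\Phi(2^{-s})-F(s)$ and $F(s+1)-F(s)$. Since $f$ is non-decreasing, it follows that
\begin{equation}\label{eq:hdyadic}
h_{i,\alpha}(r)\asymp\inf_{s\ge0}\,2^{sd}f(2^{-s})\,e^{-\alpha F(s)}\max\{r,2^{-s}\}^{m_i},
\end{equation}
with constants independent of $r$.

\begin{proof}[Upper bound in Theorem~\ref{thm:main}]
Let $\theta,c\in(0,1)$, $\alpha=\theta c$ and $\phi_j=c^{1/m_j}\psi_j$. Suppose that $S_i(\alpha)<\infty$ for some $i$, and that each $\phi_j$ is eventually $\eps$-small, with $\eps$ as in Lemma~\ref{lem:cover}. We claim that
\begin{equation}\label{eq:null}
\Hm^f\Bigl(\prod_{j=1}^N\bigl(\W_{m_j,n_j}(\psi_j)\setminus\W_{m_j,n_j}(\phi_j)\bigr)\Bigr)=0.
\end{equation}
By countable subadditivity, it suffices to fix a large $P_0$ and treat the points with $A_j\in X_j:=X(\phi_j,P_0)$ for all $j$. Let $Z_u$ be the set $Z$ of Lemma~\ref{lem:cover} in coordinate $i$, with $b=\psi_i(Q_u)$. The matrix $A_i$ is non-resonant, so the point lies in $Z_u\times\prod_{j\ne i}X_j$ for infinitely many $u$. The cover of this set by cubes of level $s$ has $f$-sum
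\[
\ll2^{sd}f(2^{-s})\,e^{-\alpha F(s)}\,Q_u^{m_i+n_i}\max\{\psi_i(Q_u)/Q_u,2^{-s}\}^{m_i},
\]
with a constant independent of $u$ and $s$. By \eqref{eq:hdyadic}, a suitable $s=s(u)$ makes this
\[
\ll Q_u^{m_i+n_i}h_{i,\alpha}(\psi_i(Q_u)/Q_u)+2^{-u}.
\]
These bounds are summable by \eqref{eq:cond}, and \eqref{eq:null} follows.

In part i) with $\alpha^*=0$, take $\theta=1/2$ and let $c\to0$ along a sequence. The sets in \eqref{eq:null} then exhaust the product. In part ii) with $\alpha^*<1$, take $\theta=c$ with $\alpha^*<c^2<1$.
\end{proof}

\section{Cantor construction for the product set}

\subsection{Active and passive coordinates}
We again work in one coordinate. Let $I$ have level $t$. A \emph{refinement of $I$ to level $t'$} is a probability measure $\nu=\sum_Jp_J\Leb_J$, where $p_J>0$ and $J$ runs over some level $t'$ cubes in $I$. We call these the \emph{cubes of $\nu$}. For $s\ge t$ put
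\[
D_\nu(s)=\max\{\nu(B)/\Leb_I(B):B\subset I\text{ a cube of level }s\},
\]
and put $D_\nu(s)=1$ for $s<t$. This function is non-decreasing, and constant for $s\ge t'$. If each $\Leb_J$ is replaced by a refinement $\nu_J$ of $J$, the resulting measure $\nu'$ satisfies
\begin{equation}\label{eq:compose}
D_{\nu'}(s)\le D_\nu(s)\max_JD_{\nu_J}(s).
\end{equation}

\begin{lemma}[Passive coordinate]\label{lem:passive}
For each $\theta>1$ there is $R_\theta\ge1$ such that, whenever $R'\ge R\ge R_\theta$, there are $\eps>0$ and $L\in\N$ with the following property. Let $I$ have level $t$ and $H(I)\le R'$. Let $\phi$ be $\eps$-small beyond $Q_t/R'$, and let $t'\ge t+L$. Then $I$ has a refinement $\nu$ to level $t'$ whose cubes have $H\le R$ and avoid $\phi$ on $(Q_t/R',Q_{t'}/R]$, and
\[
D_\nu(s)\le2e^{\theta F_\phi(t,s)}\qquad(s\ge t).
\]
\end{lemma}

\begin{proof}
Take $\delta>0$ small in terms of $\theta$. Put $R_\theta=\delta^{-2}$ and $M=M(R',\delta)$. We then take $L$ large, and finally $\eps$ small.

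Suppose first that $\sigma:=F_\phi(t,t')\le3\delta$. Discard the level $t'$ cubes in $I$ that lack one of the two required properties. Those with $H>R$ have $\Leb_I$-measure $O(\delta^2)$ by Lemma~\ref{lem:return}. By \eqref{eq:var}, the others lie in
\[
\bigcup_{Q_t/R'<|v|\le Q_{t'}}\Delta_{\phi+b}(v),\qquad b=\frac nRQ_{t'}^{-n/m}.
\]
The quantity
\[
Q_t^{n/m}\bigl(\phi(Q_t/R')+b\bigr)\le\bigl((R')^n\eps\bigr)^{1/m}+nQ_L^{-n/m}
\]
is as small as we please. So by Lemma~\ref{lem:overlap} the heights up to $MQ_t$ contribute at most $\delta^2$. By Lemma~\ref{lem:mean} and \eqref{eq:mink}, the larger heights contribute at most
\[
(1+\delta)\bigl(\sigma^{1/m}+O(1/R)\bigr)^m+\delta^2\le\sigma+O(\delta^2).
\]
The cubes we keep thus fill a proportion at least $1-\sigma-O(\delta^2)$ of $I$. This is at least $1/2$, and it is at least $e^{-\theta\sigma}$ if $\sigma\ge\delta$. Let $\nu$ be uniform on these cubes.

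If $F_\phi(t,t')>3\delta$, then by \eqref{eq:slow} we can cut $[t,t']$ into stages, on each of which $F_\phi$ increases by an amount in $[\delta,3\delta]$. Each stage has length at least $L$, again by \eqref{eq:slow}. Apply the first case in each stage in turn. In \eqref{eq:compose}, the stages completed before level $s$ contribute a factor at most $e^{\theta F_\phi(t,s)}$, and the current stage a factor at most $2$.
\end{proof}

The next lemma creates one approximation of nearly exact quality.

\begin{lemma}\label{lem:shell}
Let $R\ge1$, $0<c<1$ and $M=M(R,1/2)$. There are $R'\ge R$ and $\eps>0$ with the following property. Let $J$ have level $u$ and $H(J)\le R$, and let $\psi>0$ be $\eps$-small beyond $Q_u/R$. Then there are $v$ with $Q_u\le|v|\le MQ_u$ and a refinement $\nu$ of $J$ to some level $u'>u$, whose cubes lie in $\Delta_\psi(v)$, have $H\le R'$, and avoid $c\psi$ on $(Q_u/R,Q_{u'}/R']$. Moreover
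\[
D_\nu(s)\ll_{R,c}Q_u^{-k}\max\{r_u,2^{-s}\}^{-m}\quad(s\ge u),\qquad\text{where }r_u=\frac{\psi(MQ_u)}{MQ_u}.
\]
\end{lemma}

\begin{proof}
Take $v=(p,q)$ from Lemma~\ref{lem:mean}~ii). Put $b=\psi(|v|)$ and $\beta=Q_u^nb^m\le\eps$. Let $u'$ be the first level with $Q_{u'}^{-n/m}\le b$. Then $Q_{u'}^nb^m\asymp1$ and $Q_{u'}\ge\eps^{-1/n}Q_u$. By the choice of $v$, the shell
\[
\Omega=\Bigl\{A\in J:\frac{1+2c}3\,b\le\|Aq-p\|\le\frac{2+c}3\,b\Bigr\}
\]
has $\Leb_J(\Omega)\gg_{R,c}\beta$. Put $\eta=2(n+1)/R'$. Form $\Omega'$ by removing from $\Omega$, for $v'\ne v$, the sets
\[
\Delta(v',\eta Q_{u'}^{-n/m})\quad(|v'|\le\eta Q_{u'})\qquad\text{and}\qquad\Delta_{2\psi}(v')\quad(Q_u/R<|v'|\le Q_{u'}).
\]
Since $\Omega\subset\Delta(v,b)$, Lemma~\ref{lem:overlap} gives
\[
\Leb_J(\Omega\setminus\Omega')\ll_R\beta\bigl(\eta^k+\eps+V_\psi(Q_u/R,Q_{u'})\bigr).
\]
Here $V_\psi(Q_u/R,|v|)\ll_R\eps$. For $x\ge|v|$ we have $x^n\psi(x)^m\le\min\{\eps,x^nb^m\}\le(\eps x^nb^m)^{1/2}$, and so $V_\psi(|v|,Q_{u'})\ll\eps^{1/2}$. For $R'$ large and $\eps$ small we therefore have $\eta\le c$ and $\Leb_J(\Omega')\gg_{R,c}\beta$.

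Let $\nu$ be uniform on the level $u'$ cubes $J'\subset J$ that meet $\Omega'$. We check their properties using \eqref{eq:var}.
\begin{itemize}[leftmargin=2em]
\item On $J'$ the vector $Aq-p$ varies by at most $nM\eps^{1/n}b<(1-c)b/3$. Hence $J'\subset\Delta_\psi(v)\setminus\Delta_{c\psi}(v)$.
\item Let $v'=(p',q')\ne v$ and $Q_u/R<|v'|\le Q_{u'}/R'$. On $\Omega'$ we have $\|Aq'-p'\|\ge\max\{2\psi(|v'|),\eta Q_{u'}^{-n/m}\}$. The variation on $J'$ is at most half of this, so $J'$ misses $\Delta_\psi(v')$.
\item If $H(J')>R'$, then \eqref{eq:high} puts a point of $\Omega'$ in some $\Delta(v',\eta Q_{u'}^{-n/m})$ with $|v'|\le\eta Q_{u'}$. For $v'\ne v$ that set was removed. For $v'=v$ it misses $\Omega$, since $\eta Q_{u'}^{-n/m}\le cb$. Hence $H(J')\le R'$.
\end{itemize}
Finally, for a level $s$ cube $B\subset J$, \eqref{eq:slab} gives
\[
\frac{\nu(B)}{\Leb_J(B)}\ll_{R,c}\beta^{-1}\Leb_B(\Delta(v,b))\ll\min\{\beta^{-1},2^{sm}Q_u^{-k}\}.
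\]
As $\beta\ge Q_u^kr_u^m$, this is the stated bound.
\end{proof}

We now average over the level at which the approximation is created.

\begin{lemma}[Active coordinate]\label{lem:active}
Let $\theta>1$, $0<c<1$ and $R\ge R_\theta$. There are $\eps>0$ and $C\ge1$ with the following property. Let $I$ have level $t$ and $H(I)\le R$, and let $\psi>0$ be $\eps$-small beyond $Q_t/R$. Let $G:\Z_{\ge0}\to[1,\infty)$ satisfy
\begin{equation}\label{eq:div}
\sum_qq^{k-1}h\Bigl(\frac{\psi(q)}q\Bigr)=\infty,\qquad\text{where }h(r)=\inf_{s\ge0}G(s)\max\{r,2^{-s}\}^m.
\end{equation}
Then for every large $t'$ there is a refinement $\nu$ of $I$ to level $t'$, each of whose cubes has $H\le R$, avoids $c\psi$ on $(Q_t/R,Q_{t'}/R]$, and lies in some $\Delta_\psi(v)$ with $|v|\ge Q_t$. Moreover, for some $\Gamma$ independent of $t'$,
\[
D_\nu(s)\le C\min\{G(s),\Gamma\}\,e^{\theta F_{c\psi}(t,s)}\qquad(s\ge t).
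\]
\end{lemma}

\begin{proof}
Take $M$, $R'$ and $r_u$ from Lemma~\ref{lem:shell}. Take $L$ with $Q_L\ge R'$ that is admissible in Lemma~\ref{lem:passive} for both pairs $(R,R)$ and $(R,R')$. Let $\eps\le1$ be small enough for the applications below. Implied constants may depend on $\theta$, $c$ and $R$.

\emph{The weights.} Put $w_u=Q_u^kh(r_u)$. By \eqref{eq:cond} there is a first $u^*$ with $\sum_{u=t+L}^{u^*}w_u\ge1$. Since $G\ge1$, we have $w_u\ge Q_u^kr_u^m\gg V_\psi(MQ_u,MQ_{u+1})$. Hence
\begin{equation}\label{eq:window}
F_\psi(t,u^*)\ll V_\psi(Q_t,MQ_{t+L})+\sum_{t+L\le u<u^*}w_u\ll1.
\end{equation}
Group the integers $u\in[t+L,u^*]$ according to the interval $(2^{-j-1},2^{-j}]$, $j\in\Z$, that contains $h(r_u)$. Let $\Ucal$ consist of the largest member of each group. Since $Q_u^k=2^{um}$, that member carries at least a quarter of the weight of its group. So $w:=\sum_{u\in\Ucal}w_u\ge1/4$.

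\emph{The measure.} For $u\in\Ucal$ define a refinement $\nu_u$ of $I$ in three steps.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item Refine $I$ to level $u$ by Lemma~\ref{lem:passive}, with the pair $(R,R)$ and $\phi=2\psi$.
\item Refine each resulting cube by Lemma~\ref{lem:shell}.
\item Refine each resulting cube to level $t'$ by Lemma~\ref{lem:passive}, with the pair $(R,R')$ and $\phi=c\psi$.
\end{enumerate}
Steps (a) and (b) produce finitely many cubes and do not involve $t'$, so (c) is possible for all large $t'$. The three ranges of avoided heights together cover $(Q_t/R,Q_{t'}/R]$. Thus the cubes of $\nu=w^{-1}\sum_{u\in\Ucal}w_u\nu_u$ have the required properties.

\emph{The density.} By \eqref{eq:window}, step (a) costs only a bounded factor. So \eqref{eq:compose} gives
\[
D_{\nu_u}(s)\ll e^{\theta F_{c\psi}(t,s)}\bigl(1+Q_u^{-k}\max\{r_u,2^{-s}\}^{-m}\bigr).
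\]
This proves the bound with $\Gamma=1+\max_{u\in\Ucal}Q_u^{-k}r_u^{-m}$. For a level $s$ cube $B\subset I$ it also gives
\[
\frac{\nu(B)}{\Leb_I(B)}\ll e^{\theta F_{c\psi}(t,s)}\Biggl(1+\sum_{u\in\Ucal,\ \nu_u(B)>0}\frac{h(r_u)}{\max\{r_u,2^{-s}\}^m}\Biggr).
\]
It remains to show that the sum is $O(G(s))$.
\begin{itemize}[leftmargin=2em]
\item \textit{Terms with $r_u\le n2^{-s}$.} The numbers $h(r_u)$ lie in distinct dyadic intervals and are at most $G(s)(n2^{-s})^m$. Their sum is $O(G(s)2^{-sm})$, which suffices.
\item \textit{Terms with $r_u>n2^{-s}$.} Each is at most $G(s)$, by the definition of $h$. Let $u$ be the smallest index among them. Then $B$ meets some $\Delta_\psi(v)$ with $Q_u\le|v|\le MQ_u$. Since $n2^{-s}|v|<\psi(MQ_u)\le\psi(|v|)$, \eqref{eq:var} gives $B\subset\Delta_{2\psi}(v)$. By step (a), $\nu_{\tilde u}(B)=0$ whenever $Q_{\tilde u}\ge RMQ_u$. So there are only $O(1)$ such terms.\qedhere
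\end{itemize}
\end{proof}

\subsection{Choice of parameters}
Assume now that $\alpha^*>0$ in part i) of Theorem~\ref{thm:main}, or that $\alpha^*\ge1$ in part ii). For $l\ge1$ let $\theta_l=2$ in part i), and $\theta_l=1+1/l$ in part ii). Put
\[
\alpha_l=1/\theta_l,\qquad c_{j,l}=\theta_l^{-2/m_j},\qquad\text{so that}\qquad\theta_lF_{c_{j,l}\psi_j}=\alpha_lF_{\psi_j}.
\]
Choose a non-decreasing sequence $R_l$ with $R_l\ge\max\{R_{\theta_l},2C_0\}$ in every coordinate. Choose $\eps_l$ and $C_l$ that are admissible, in every coordinate $j$, in Lemma~\ref{lem:passive} with $\theta=\theta_l$ and $R=R'=R_l$, and in Lemma~\ref{lem:active} with $(\theta,c,R)=(\theta_l,c_{j,l},R_l)$. These choices do not depend on the $\psi_j$. In part i) we make them independent of $l$.

We may assume that
\begin{equation}\label{eq:standing}
\text{each $\psi_j$ is eventually $\eps_l$-small for every $l$,}\qquad S_i(\alpha)=\infty\ \text{ for all $i$ and all $\alpha<1$.}
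\end{equation}
In part ii) this is given. In part i) replace each $\psi_j$ by $c^{1/m_j}\psi_j$, where $0<c<\min\{1,\alpha^*\}$ is small enough for the first condition. This can only shrink the product. The new series $S_i(\alpha)$ is at least $c$ times the old series $S_i(c\alpha)$, so the second condition holds too.

Define the non-decreasing functions
\[
G_l(s)=\inf_{s'\ge s}2^{s'd}f(2^{-s'})\,e^{-\alpha_lF(s')}.
\]

\begin{lemma}\label{lem:gauge}
For each $l$ we have $G_l>0$ and $G_l(s)\to\infty$ as $s\to\infty$. For each $a>0$, the function $G=\max\{1,aG_l\}$ satisfies \eqref{eq:div} in every coordinate.
\end{lemma}

\begin{proof}
Fix $\alpha\in(\alpha_l,1)$. Since $S_1(\alpha)=\infty$, the function $h_{1,\alpha}$ is not identically zero. By \eqref{eq:hdyadic}, $2^{sd}f(2^{-s})e^{-\alpha F(s)}$ is bounded away from zero. So $G_l>0$, and $G_l\to\infty$ if $F$ is unbounded.

Suppose that $F$ and $G_l$ are both bounded. Then $h_{1,\alpha}(r)$ is at most a constant multiple of $r^{m_1}$. So $S_1(\alpha)$ is at most a constant multiple of $\sum_qq^{n_1-1}\psi_1(q)^{m_1}<\infty$, a contradiction.

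Finally, by \eqref{eq:hdyadic}, the function $h$ attached to $G$ in coordinate $i$ is at least a positive multiple of $h_{i,\alpha_l}$. Since $S_i(\alpha_l)=\infty$, \eqref{eq:div} holds.
\end{proof}

\subsection{Nested cubes}
We construct levels $t_1<t_2<\cdots$ and probability measures $\mu_l$ on $[0,1]^d$. Each $\mu_l$ is a convex combination of normalised Lebesgue measures on products $\prod_jI_j$ of level $t_l$ cubes with $H(I_j)\le R_l$. Let $D_l(s)$ be the maximum of $2^{sd}\mu_l(B)$ over the level $s$ cubes $B\subset[0,1]^d$. We require the following.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.5em]
\item In each coordinate $j$, we have $Q_{t_l}\ge lR_l$, and $\psi_j$ is $\eps_l$-small beyond $Q_{t_l}/R_l$.
\item $2^NC_lD_l(t_l)\le l^{-1}G_l(t_l)\,e^{\alpha_lF(t_l)}$.
\end{enumerate}

Let $\mu_1$ be uniform on all products of level $t_1$ cubes with $H\le R_1$. For large $t_1$, Lemma~\ref{lem:return} gives $D_1(t_1)\le2^N$. So (A) and (B) hold for large $t_1$, by \eqref{eq:standing} and Lemma~\ref{lem:gauge}.

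Suppose that $\mu_l$ has been constructed. The active coordinate is the index $i\equiv l\pmod N$. For each product $\prod_jI_j$ occurring in $\mu_l$, apply Lemma~\ref{lem:active} to $I_i$ with
\[
\psi=\psi_i,\qquad c=c_{i,l},\qquad G=\max\{1,G_l/G_l(t_l)\}.
\]
Apply Lemma~\ref{lem:passive} to each other $I_j$, with $\phi=c_{j,l}\psi_j$. In all these finitely many applications use the same large level $t'=t_{l+1}$. To obtain $\mu_{l+1}$, replace normalised Lebesgue measure on $\prod_jI_j$ by the product of the $N$ refinements. For some $\Gamma_l$ independent of $t_{l+1}$, and all $s\ge t_l$, we get
\begin{equation}\label{eq:step}
D_{l+1}(s)\le2^NC_lD_l(t_l)\min\Bigl\{\frac{G_l(s)}{G_l(t_l)},\Gamma_l\Bigr\}\,e^{\alpha_l(F(s)-F(t_l))}.
\end{equation}
As $\alpha_{l+1}\ge\alpha_l$, the quantity $D_{l+1}(t_{l+1})e^{-\alpha_{l+1}F(t_{l+1})}$ is bounded independently of $t_{l+1}$. Since $G_{l+1}\to\infty$, conditions (A) and (B) hold for $l+1$ once $t_{l+1}$ is large. This completes the induction.

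The supports of the $\mu_l$ are nested compact sets. Let $K$ be their intersection.

\begin{lemma}\label{lem:member}
We have $K\subset\prod_j\Bad_{m_j,n_j}(\psi_j)$ in part \textup{i)}, and $K\subset\prod_j\Ex_{m_j,n_j}(\psi_j)$ in part \textup{ii)}.
\end{lemma}

\begin{proof}
Let $(A_1,\dots,A_N)\in K$ and fix $j$. Whenever $j$ is active at step $l$, the matrix $A_j$ lies in some $\Delta_{\psi_j}(v)$ with $|v|\ge Q_{t_l}$. Hence $A_j\in\W_{m_j,n_j}(\psi_j)$.

The first minimum of $\Lambda_{t_l}(A_j)$ is at least $1/((n_j+1)R_l)$. By (A), a relation $A_jq=p$ with $q\ne0$ would make it at most $\|q\|/(lR_l)$. This is impossible for large $l$, so $A_j$ is non-resonant.

For each $l$, the matrix $A_j$ avoids $c_{j,l}\psi_j$ on $(Q_{t_l}/R_l,Q_{t_{l+1}}/R_l]$. Both $R_l$ and $c_{j,l}$ are non-decreasing in $l$, and the endpoints tend to infinity. So $A_j$ avoids $c_{j,l}\psi_j$ on $(Q_{t_l}/R_l,\infty)$, and therefore $A_j\notin\W_{m_j,n_j}(c_{j,l}\psi_j)$. This proves the claim in part i). In part ii) it remains to note that $c_{j,l}\to1$.
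\end{proof}

\section{The mass distribution on $K$}

Let $\mu$ be a weak limit point of the sequence $(\mu_l)$. It is a probability measure supported on $K$. Let $B\subset[0,1]^d$ be a cube of level $s$, where $t_l\le s\le t_{l+1}$. Later steps do not change the mass of $B$. So for every $l'>l$, \eqref{eq:step} and (B) give
\[
\mu_{l'}(B)=\mu_{l+1}(B)\le2^{-sd}\,l^{-1}G_l(s)\,e^{\alpha_lF(s)}\le l^{-1}f(2^{-s}).
\]
A set $U$ with $2^{-s}\le\operatorname{diam}U<2^{-s+1}$ lies in an open set that meets at most $4^d$ cubes of level $s$. Passing to the limit, we obtain
\[
\mu(U)\le4^d\,l^{-1}f(\operatorname{diam}U).
\]
In particular $\mu$ has no atoms. It follows that every cover of $K$ by sets of diameter at most $2^{-t_l}$ has $f$-sum at least $4^{-d}l$. Letting $l\to\infty$ gives $\Hm^f(K)=\infty$. Together with Lemma~\ref{lem:member}, this completes the proof of Theorem~\ref{thm:main}.\qed

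\begin{thebibliography}{99}

\bibitem{BdS} P. Bandi and N. de Saxc\'e, \emph{Hausdorff dimension and exact approximation order in $\R^n$}, arXiv:2312.10255.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. \textbf{164} (2006), 971--992.

\bibitem{Bugeaud} Y. Bugeaud, \emph{Sets of exact approximation order by rational numbers}, Math. Ann. \textbf{327} (2003), 171--190.

\bibitem{BM} Y. Bugeaud and C. G. Moreira, \emph{Sets of exact approximation order by rational numbers III}, Acta Arith. \textbf{146} (2011), 177--193.

\bibitem{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Representations of real numbers as sums and products of Liouville numbers}, Michigan Math. J. \textbf{9} (1962), 59--60.

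\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

\bibitem{GHLS} J. Guo, M. Hussain, B. Li and J. Schleischitz, \emph{The Cartesian product of exact approximation sets}, arXiv:2608.26818.

\bibitem{He} Y. He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

\bibitem{HLW} Y. He, B. Li and B. Wang, \emph{Hausdorff dimension for exactly approximable matrices}, arXiv:2610.03442.

\bibitem{HSW} M. Hussain, J. Schleischitz and B. Ward, \emph{Cartesian product of $\psi$-badly approximable sets}, arXiv:2611.33553.

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. \textbf{148} (1998), 339--360.

\bibitem{KLWZ} H. Koivusalo, J. Levesley, B. Ward and X. Zhang, \emph{The dimension of the set of $\psi$-badly approximable points in all ambient dimensions; on a question of Beresnevich and Velani}, Int. Math. Res. Not. (2024), arXiv:2310.01947.

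\bibitem{SchSum} J. Schleischitz, \emph{Metric results on sumsets and Cartesian products of classes of Diophantine sets}, arXiv:2002.08228.

\bibitem{SchBad} J. Schleischitz, \emph{The set of $\Phi$ badly approximable matrices has full Hausdorff dimension}, arXiv:2312.14559.

\bibitem{Simmons} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}, arXiv:1509.03885.

\bibitem{Sprindzuk} V. G. Sprind\v{z}uk, \emph{Metric theory of Diophantine approximations}, Wiley, 1979.

\bibitem{TTWW} B. Tan, C. Tian, B. Wang and J. Wu, \emph{Hausdorff measures of sets in exact Diophantine approximation}, arXiv:2511.02492.

\bibitem{WW} B. Wang and J. Wu, \emph{Hausdorff dimension of the Cartesian product of limsup sets in Diophantine approximation}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\end{thebibliography}

\end{document}
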